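\documentclass[prd,twocolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Ricci-Gauss-Bonnet holographic dark energy with a complete thermal history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holographic dark energy models, with an Infrared cutoff built algebraically from curvature invariants and containing no new scale, can evolve from radiation domination to dark energy domination with a steadily growing dark energy fraction. The condition is necessary and sufficient, and it does not depend on the spatial curvature. The Ricci-Gauss-Bonnet cutoff in current use, which is linear in $R$ and $\sqrt{|G|}$, violates it: for any non-zero Gauss-Bonnet coupling, no solution with continuous curvature passes from deceleration to acceleration. We then construct a cutoff that satisfies it with the same invariants and the same number of parameters, namely $L^{-2}=\alpha R^3/(R^2-\gamma G)$. We solve this model in closed form for dust, with or without interaction, and we prove the existence and uniqueness of the full history with radiation. We find the exact parameter region in which dark energy crosses from the phantom to the quintessence regime, which is the direction indicated by DESI. Finally, we show that this whole region satisfies the Big Bang Nucleosynthesis bound. All results concern the background evolution.
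\end{abstract}

\maketitle

\section{Introduction}

The expansion of the universe was decelerating during the radiation and matter eras, and it is accelerating today. A cosmological constant is the simplest explanation. However, the DESI measurements, combined with Cosmic Microwave Background (CMB) and supernova data, hint at a dark energy that was phantom-like in the past and became quintessence-like at $z\approx0.4$--$0.5$ \cite{DESI}. This has renewed the interest in dynamical alternatives.

One such alternative is holographic dark energy \cite{Cohen,Hsu,Li} (for reviews see \cite{Wang,Review}), in which the energy density is fixed by an Infrared cutoff $L$ through
\begin{equation}\label{basic}
\rho_{DE}=\frac{3}{\kappa^2L^2}.
\end{equation}
Here $\kappa^2$ is the gravitational constant, and the usual numerical factor has been absorbed in $L$. The original choice for $L$ was the future event horizon \cite{Li}. Local alternatives use the Ricci scalar $R$ \cite{Gao}, a linear combination of $H^2$ and $\dot H$ \cite{GO}, or roots of quadratic invariants \cite{Aviles}. All of them belong to the general framework of \cite{NO} (see also \cite{Granda11}).

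In \cite{RGB} Saridakis proposed a cutoff linear in $R$ and in $\sqrt{|G|}$, with $G$ the Gauss-Bonnet invariant. He gave an implicit solution for flat geometry and dust, treated radiation numerically, and reported the usual sequence of cosmological eras together with a Big Bang Nucleosynthesis (BBN) bound. The construction has since been extended to other invariants \cite{Rudra,Bhunia}, and it remains in use \cite{Review,Joshi}.

Recent work on local holographic models has pursued two goals. The first is a phantom-to-quintessence crossing, which has been sought through generalized entropies, a Hubble-running vacuum, or a term in $\ddot H$ \cite{Yerokhin,Sharma,DeFelice,Chen}. The second is to remove the large dark energy fraction that linear cutoffs leave at early times. This was achieved in \cite{Granda26} by including higher derivatives of $H$, at the price of additional modes and integration constants. These works examine particular cutoffs. To our knowledge it has not been established which curvature cutoffs admit a complete cosmic history in the first place.

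In this work we answer this question for all cutoffs that are algebraic in the curvature and contain no new scale. The cutoff of \cite{RGB} turns out not to admit one. We replace it by a Ricci-Gauss-Bonnet cutoff that does, and that gives both the desired crossing and a suppressed early fraction, with the standard entropy and no higher derivatives. The manuscript is organized as follows. In Section \ref{model} we derive the general condition and construct the model. In Section \ref{evolution} we solve it, classify its equation of state, and include interaction and radiation. In Section \ref{BBN} we obtain the BBN constraints, and in Section \ref{Conclusions} we summarize. The Appendix contains the proof for the case with radiation.

\section{Ricci-Gauss-Bonnet cutoffs}
\label{model}

We consider a Friedmann-Robertson-Walker (FRW) metric
\begin{equation}
ds^2=-dt^2+a^2(t)\left(\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right),
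\end{equation}
with $k=0,\pm1$ and $H=\dot a/a$. In an orthonormal frame the Riemann tensor has only two independent components,
\begin{equation}
A=H^2+\frac{k}{a^2},\qquad B=\frac{\ddot a}{a},
\end{equation}
so every curvature invariant without covariant derivatives is a function of $A$ and $B$. In particular
\begin{equation}\label{RG}
R=6(A+B),\qquad G=24AB,
\end{equation}
where our sign convention for $R$ is opposite to that of \cite{RGB}. The Friedmann equation and the conservation law for the ordinary fluids (matter and radiation together) are
\begin{eqnarray}
&&A=\frac{\kappa^2}{3}\left(\rho_f+\rho_{DE}\right),\label{FR1}\\
&&\dot\rho_f+3H(1+w_f)\rho_f=0,\label{cons}
\end{eqnarray}
with $w_f\geq0$ continuous. We call a solution \emph{regular} if $H$, $A$ and $\rho_f$ are positive and $\ddot a$, and hence the curvature, is continuous.

We define
\begin{equation}
q\equiv-\frac{B}{A},\qquad \Omega_i\equiv\frac{\kappa^2\rho_i}{3A}.
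\end{equation}
For $k=0$ these are the usual deceleration and density parameters. For any $k$, the sign of $q$ is that of $-\ddot a$ and the $\Omega_i$ add up to one. If the cutoff contains no dimensionful constant, then $L^{-2}$ is homogeneous of degree one in $(A,B)$. Thus $L^{-2}=A\,F(q)$ for some function $F$, and (\ref{basic}) becomes
\begin{equation}\label{OmF}
\Omega_{DE}=F(q).
\end{equation}
For the Ricci and (flat) Granda-Oliveros cutoffs $F$ is linear, and in that case relation (\ref{OmF}) is well known, see e.g.\ \cite{Lepe,delCampo}. Since $R^2-6G=36(A-B)^2$, for $q\geq-1$ both $A$ and $B$ can be recovered from $R$ and $G$. In this range every cutoff of the class is therefore a Ricci-Gauss-Bonnet one.

In the following, primes denote derivatives with respect to $x\equiv\ln(a/a_0)=-\ln(1+z)$, and the subscript ``0'' denotes present values. The definition of $A$ gives, for any $k$,
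\begin{equation}\label{Aprime}
A'=2(B-A)=-2(1+q)A.
\end{equation}
We introduce $\sigma\equiv-\ln(1-\Omega_{DE})$, which by (\ref{FR1}) equals $\ln[3A/(\kappa^2\rho_f)]$. Equations (\ref{cons}) and (\ref{Aprime}) then give
\begin{equation}\label{master}
\sigma'=2(q_f-q),\qquad q_f\equiv\frac{1+3w_f}{2}\geq\frac12 .
\end{equation}
The spatial curvature has dropped out of (\ref{OmF}) and (\ref{master}), and it enters only through $H^2=A-k/a^2$. Moreover, conservation of the total energy together with (\ref{Aprime}) yields the dark energy equation-of-state parameter $w_{DE}$:
\begin{equation}\label{wgen}
w_{DE}\Omega_{DE}+w_f(1-\Omega_{DE})=\frac{2q-1}{3}.
\end{equation}

These equations strongly restrict $F$. On any interval where $\Omega_{DE}$ is strictly increasing, (\ref{OmF}) shows that $q$ cannot take the same value twice. Being continuous, $q$ is then strictly monotonic, and so is $F$ on the range that $q$ covers. By (\ref{master}), this applies automatically whenever $q<1/2$.

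Let us call \emph{complete thermal history} a regular solution with dust and radiation, defined for all $a>0$, in which $\Omega_{DE}$ increases strictly from $0$ to $1$ while $q$ goes from $1$ to a finite value $q_\infty<0$. By the above argument, a continuous $F$ can admit such a history only if
\begin{equation}\label{criterion}
\begin{array}{c}
F\ \text{is strictly decreasing on}\ [q_\infty,1],\\[3pt]
F(1)=0,\qquad F(q_\infty)=1.
\end{array}
\end{equation}
In Section \ref{evolution} we will see that (\ref{criterion}) is also sufficient.

We first apply this to the cutoff of \cite{RGB}, namely $L^{-2}=\alpha R+\beta\sqrt{|G|}$. From (\ref{RG}) we find
\begin{equation}\label{Fold}
F(q)=6\alpha(1-q)+2\sqrt6\,\beta\sqrt{|q|},
\end{equation}
which for dust is equivalent to Eq.~(16) of that work. Near $q=0$ the square root dominates the linear term. Hence $F$ has there a local minimum if $\beta>0$, and a local maximum if $\beta<0$. If $q$ vanished at an interior instant of a regular solution, $\Omega_{DE}=F(q)$ would have a local extremum at that instant. But (\ref{master}) gives $\sigma'=2q_f>0$ there, which is a contradiction. Therefore, \emph{for every $\alpha$ and every $\beta\neq0$, the cutoff (\ref{Fold}) has no regular solution that passes from deceleration to acceleration}. This holds for any $k$, with or without radiation. A related obstruction at $G=0$, due to an invariant submanifold, is known in some modified Gauss-Bonnet gravities \cite{Carloni}.

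For instance, for $\alpha,\beta>0$ an accelerating solution followed backwards reaches $q=0$ after a finite number of e-folds, since $\sigma'\geq1$. It can be continued beyond this point, with continuous $H$, only if $q$ jumps to the other root of $F(q)=F(0)$, namely $2\beta^2/(3\alpha^2)$. For the values $(\alpha,\beta)=(0.08,0.001)$ used in \cite{RGB} the jump is about $10^{-4}$ and cannot be seen in a plot, while for $(0.05,0.1)$ it equals $8/3$. We also note that the radical $\sqrt{6\alpha^2+\beta^2-\alpha\Omega_{DE}}$ in the solution of \cite{RGB} is the one obtained by inverting (\ref{Fold}) for $q>0$. That solution thus covers only the decelerating side.

Let us now construct cutoffs that satisfy (\ref{criterion}). We let the Gauss-Bonnet invariant multiply the Ricci term:
\begin{equation}\label{hclass}
\frac{1}{L^2}=R\,h\!\left(\frac{G}{R^2}\right),\qquad \frac{G}{R^2}=-\frac{2q}{3(1-q)^2}.
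\end{equation}
Functions of this form have been used as gravitational Lagrangians in \cite{Cognola}, where the field equations are different. Here $F=6(1-q)h$, and $G/R^2$ decreases from $1/6$ to $-\infty$ as $q$ goes from $-1$ to $1$. Consequently (\ref{criterion}) holds, with $-1\leq q_\infty<0$, for every continuous, positive and non-decreasing $h$ with $6h(0)<1\leq12h(1/6)$.

The model that we will solve is
\begin{equation}\label{newL}
\frac{1}{L^2}=\frac{\alpha R^3}{R^2-\gamma G},\qquad 0<\alpha<\frac16,\quad 0<\gamma<\frac92 .
\end{equation}
It reduces to Ricci dark energy for $\gamma\to0$, while for $\gamma=3$ the denominator is three times the Kretschmann scalar of the FRW metric. Setting $b\equiv2\gamma/3\in(0,3)$ and $u\equiv1-q$, we obtain
\begin{eqnarray}
F&=&\frac{6\alpha u^3}{u^2-bu+b},\label{Fnew}\\
\frac{dF}{dq}&=&-\frac{6\alpha u^2\left[(u-b)^2+b(3-b)\right]}{(u^2-bu+b)^2}.\label{dF}
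\end{eqnarray}
The denominator of (\ref{Fnew}) is at least $b(4-b)/4>0$. Hence $F$ is analytic and strictly decreasing on the whole real line, and its derivative vanishes only at $q=1$. Furthermore $F(1)=0$, $F(0)=6\alpha<1$, and $F\to\infty$ as $q\to-\infty$. Thus (\ref{criterion}) holds, with a unique $q_\infty<0$, throughout the parameter range (\ref{newL}).

\section{Cosmological evolution}
\label{evolution}

We start with dust matter, and we assume that the universe accelerates today, i.e.\ $6\alpha<\Omega_{DE0}<1$. In terms of $s\equiv1-2q$, Eq.~(\ref{master}) is simply $\sigma'=s$, while (\ref{Fnew}) becomes
\begin{equation}\label{Oms}
\Omega_{DE}=\frac{3\alpha(1+s)^3}{D(s)},\qquad e^{\sigma}=\frac{D(s)}{C(s)},
\end{equation}
where
\begin{eqnarray}
D(s)&=&(1+s)^2+2b(1-s),\nonumber\\
C(s)&=&D(s)-3\alpha(1+s)^3 .
\end{eqnarray}
The roots of $D$ are $s_D=b-1+i\sqrt{b(4-b)}$ and its conjugate. By (\ref{dF}), the cubic $C$ has only one real root, $s_\infty=1-2q_\infty>1$, and this root is simple. We denote its two non-real roots by $s_C$ and $\bar s_C$.

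We now integrate $dx=d\sigma/s$. Each root $r$ contributes a term $\pm ds/[s(s-r)]$, whose primitive is $\pm r^{-1}\ln(1-r/s)$. The result is
\begin{eqnarray}\label{gensol}
x&=&x_*-\frac{1}{s_\infty}\ln\left(\frac{s_\infty}{s}-1\right)\nonumber\\
&&+\,2\,\mathrm{Re}\left[\frac{\ln(1-s_D/s)}{s_D}-\frac{\ln(1-s_C/s)}{s_C}\right],
\end{eqnarray}
with principal logarithms. The constant $x_*$ is fixed by requiring $\Omega_{DE}=\Omega_{DE0}$ at $x=0$. The Hubble function follows as
\begin{equation}\label{Hsol}
H^2=A_0\Omega_{m0}(1+z)^3\frac{D(s)}{C(s)}-\frac{k}{a^2}.
\end{equation}
Since $d\sigma/ds>0$ on $[0,s_\infty)$, and $\sigma\to\infty$ at $s_\infty$, the variable $x$ increases from $-\infty$ to $+\infty$ as $s$ goes from $0$ to $s_\infty$. Hence (\ref{Oms}), (\ref{gensol}) and (\ref{Hsol}) describe the entire evolution with a single analytic branch. Acceleration begins at $s=1$, where $\Omega_{DE}=6\alpha$.

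In the matter era, $s\to0$, the dark energy fraction tends to
\begin{equation}\label{Ome}
\Omega_e=F(1/2)=\frac{3\alpha}{1+4\gamma/3}.
\end{equation}
In the far future $\Omega_{DE}\to1$ and $w_{DE}\to-s_\infty/3$. Since $F(-1)=12\alpha/(1-\gamma/6)$, the final state is de Sitter if
\begin{equation}\label{dS}
12\alpha+\frac{\gamma}{6}=1.
\end{equation}
It is quintessence-like if the left-hand side is larger than one, and phantom-like if it is smaller.

We turn to the equation of state. The variable $y\equiv q/(1-q)$ decreases in time from $1$ to a final value in $(-1,0)$. We have $1-2q=(1-y)/(1+y)$ and $F=6\alpha/[(1+y)(1+by+by^2)]$, so (\ref{wgen}) reduces to a cubic polynomial:
\begin{equation}\label{wcubic}
w_{DE}=-\frac{P(y)}{18\alpha},\qquad P(y)=1+(b-1)y-by^3 .
\end{equation}
This allows for a complete classification. Since $y'<0$, the parameter $w_{DE}$ grows in time exactly where $dP/dy=b-1-3by^2$ is positive. For $b\leq1$ this never happens, and the phantom divide can be crossed only from above, as in Ricci dark energy. For $b>1$ it happens for $|y|<y_*$, where
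\begin{equation}
y_*^2=\frac{b-1}{3b}<\frac14,\qquad P(\pm y_*)=1\pm\Delta,
\end{equation}
with $\Delta=\frac23(b-1)y_*$. A crossing from below therefore requires $b>1$ and $|18\alpha-1|<\Delta$.

Conversely, assume these two inequalities. Then $P(y)=18\alpha$ has three simple roots $y_1>y_*>y_2>-y_*>y_3$, and $y_1<1$ because $P(1)=0$. At a root in $(-1,1)$, relation (\ref{wgen}) gives $F=(1-2q)/3$. The root is reached during the evolution if and only if this value is below one, i.e.\ if and only if $y>-1/2$. Hence $y_1$ and $y_2$ are always reached. The root $y_3$ is reached if and only if $P(-1/2)>18\alpha$, which is equivalent to $12\alpha+\gamma/6<1$.

In summary, \emph{dark energy crosses from the phantom to the quintessence regime if and only if}
\begin{equation}\label{region}
\gamma>\frac32,\qquad (18\alpha-1)^2<\frac{2(2\gamma-3)^3}{243\,\gamma}.
\end{equation}
In this region $w_{DE}$ starts from $0$, falls below $-1$ to the local minimum $-(1+\Delta)/(18\alpha)$, and then returns above $-1$. It stays there forever if $12\alpha+\gamma/6\geq1$, and otherwise it crosses a third time.

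This behavior is not an artifact of how dust-like energy is divided between the two dark sectors. The total pressure $p=w_{DE}\rho_{DE}$ is fixed by the geometry alone. At a crossing $\rho_{DE}'=0$, so $p'=w_{DE}'\rho_{DE}$. Thus $p'<0$ at $y_1$ and $p'>0$ at $y_2$, and the pressure has a minimum in between. For the Ricci and Granda-Oliveros cutoffs in a flat dust universe, the pressure is instead a pure power of $a$ \cite{Gao,GO}, and it cannot have such a turning point.

As an illustration, which is not a fit, we take $\alpha=1/20$, $\gamma=3$ and $\Omega_{DE0}=0.68$. Then $s_\infty\approx2.427$ is the real root of $3s^3-11s^2+49s-97$, the present epoch is at $s\approx1.743$, and $y_2\approx-0.102$ corresponds to $s\approx1.227$. Expressions (\ref{gensol}) and (\ref{wcubic}) give the following history. The parameter $w_{DE}$ reaches its minimum $-1.41$ during deceleration, acceleration begins at $z\approx0.75$, and the phantom phase ends at $z\approx0.5$. Today $w_{DE}\approx-0.85$, and asymptotically $w_{DE}\approx-0.81$. The matter-era fraction is $\Omega_e=0.03$, whereas Ricci dark energy with the same present $\Omega_{DE}$ and $w_{DE}$ has $\Omega_e\approx0.25$.

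The early fraction can be lowered further within the class (\ref{hclass}). There $\Omega_e=3h(-4/3)$, while the accelerating phase involves only non-negative arguments of $h$. By lowering $h$ at negative arguments, keeping it positive and non-decreasing, one makes $\Omega_e$ arbitrarily small and leaves the accelerating phase of the example, including its crossing, unchanged.

Two further properties hold beyond the model (\ref{newL}). The first concerns the approach to de Sitter space. Let $L^{-2}=\Phi(R,G)$ be differentiable at the de Sitter values. Homogeneity gives $R\Phi_R+2G\Phi_G=\Phi$, and since $F(q)=\Phi(6-6q,-24q)$ it follows that $dF/dq=-F/2$ at $q=-1$. If $q_\infty=-1$, then $1+q=2\Omega_m+o(\Omega_m)$ at late times, and (\ref{wgen}) gives
\begin{equation}
1+w_{DE}=\frac{\Omega_m}{3}+o(\Omega_m).
\end{equation}
Hence, for any such cutoff with a de Sitter future, a phantom phase must be followed by a quintessence one.

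The second property is a test of the whole class. We saw that $q$ must be strictly monotonic when $q<1/2$. Conversely, any history with strictly monotonic $q$ is realized by defining $F(q(a))=\Omega_{DE}(a)$. In particular, an acceleration that follows a matter era can never weaken. For dust, (\ref{master}) and (\ref{wgen}) give $\Omega_{DE}'=-3w_{DE}\Omega_{DE}\Omega_m$, and the condition $q'\leq0$ becomes
\begin{equation}\label{test}
w_{DE}'\leq3w_{DE}^2\Omega_m .
\end{equation}
For $w_{DE}=w_0+w_az/(1+z)$ this reads today $-w_a\leq3w_0^2\Omega_{m0}$. Among the central values of \cite{DESI}, those obtained with Pantheon+, $(w_0,w_a)\approx(-0.84,-0.62)$, satisfy it marginally, while those obtained with DESY5, $(-0.75,-0.86)$, do not. Since a fitted $w_a$ is an average slope rather than the present one, this comparison is only indicative.

We now extend the analysis to an interacting dark sector and to the presence of radiation.

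\begin{itemize}

\item Interacting case

We adopt the interaction of \cite{RGB}, namely $\dot\rho_m+3H\rho_m=-\xi H\rho_m$, with $|\xi|<1$. Then $q_f$ in (\ref{master}) is replaced by $(1+\xi)/2$. This is still positive, so the cutoff (\ref{Fold}) remains unable to produce the transition.

For the cutoff (\ref{newL}) we have $\sigma'=s+\xi$, and the previous integration applies unchanged. The solution is (\ref{gensol}) with each of $s$, $s_\infty$, $s_D$, $s_C$ increased by $\xi$, and with $-\xi<s<s_\infty$. The power of $1+z$ in (\ref{Hsol}) becomes $3+\xi$. Relations (\ref{Oms}) and (\ref{wcubic}) keep their form, since matter is still pressureless.

\item Radiation inclusion

With radiation, Eq.~(\ref{master}) is no longer autonomous, but it can still be controlled analytically. Let $F$ be any continuous function satisfying (\ref{criterion}), and let $w_f(x)$ be continuously differentiable, with $0\leq w_f<1/3$ and $w_f\to1/3$ as $a\to0$. For $k=+1$ we also assume that the curvature is too small to halt the expansion, i.e.\ that $a^2A>1$ at the transition. In the Appendix we prove the following.

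(i) For given $\rho_{f0}$, $a_0$ and $q_0\in(q_\infty,0)$ there is exactly one regular solution, and it exists for all $a>0$. It has $(q,\Omega_{DE})\to(1,0)$ as $a\to0$ and $(q,\Omega_{DE})\to(q_\infty,1)$ as $a\to\infty$, and $q$ changes sign exactly once.

(ii) For a mixture of dust and radiation, $\Omega_{DE}$ is strictly increasing and $q$ is strictly decreasing.

(iii) For this mixture and for all $z\geq0$,
\begin{eqnarray}
&&F(q_f)\leq\Omega_{DE}\leq\Omega_{DE}^{\rm dust},\label{sandwich}\\
&&1\leq\frac{A}{A^{\rm dust}}\leq1+\frac{\Omega_{r0}\,z}{\Omega_{m0}+\Omega_{r0}},\label{error}
\end{eqnarray}
where ``dust'' denotes the radiation-free solution with the same $A_0$ and $\Omega_{DE0}$.

Statements (i) and (ii) show that \emph{condition (\ref{criterion}) is necessary and sufficient for a complete thermal history}. They apply in particular to the model (\ref{newL}), for every $\Omega_{DE0}\in(6\alpha,1)$.

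Statement (iii) establishes the intermediate matter era of this model. For $1\ll z\ll\Omega_{m0}/\Omega_{r0}$ both sides of (\ref{sandwich}) are close to $\Omega_e$, and hence $q$ is close to $1/2$. It also bounds the error of the closed-form solution. For $k=0$, $\Omega_{r0}=10^{-4}$ and $\Omega_{m0}\approx0.32$, neglecting radiation changes $H(z)$ by less than $0.05\%$ for $0\leq z\leq3$.

\end{itemize}

\section{Constraints from Big Bang Nucleosynthesis}
\label{BBN}

At fixed temperature $T$, dark energy multiplies the expansion rate by $(1-\Omega_{DE})^{-1/2}$. In the standard freeze-out estimate the weak rates scale as $T^5$ and the unperturbed $H$ as $T^2$, so the freeze-out temperature shifts by $\delta T_f/T_f\simeq\Omega_{DE}/6$. For ease of comparison we adopt the stringent tolerance of \cite{RGB}, $|\delta T_f/T_f|<4.7\times10^{-4}$, which gives
\begin{equation}\label{tol}
|\Omega_{DE}|\lesssim2.8\times10^{-3}.
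\end{equation}

We first consider the cutoff (\ref{Fold}), in the approximation $a\propto t^{1/2}$ used in \cite{RGB}. Then $q=1$, the Ricci scalar vanishes, and $\Omega_{DE}=2\sqrt6\,\beta$. Hence the bound $12\alpha+2\sqrt3\beta<2.53$ of that work should be replaced by
\begin{equation}
|\beta|\lesssim6\times10^{-4}.
\end{equation}
The value $\beta=0.12$, used there for the history with radiation, corresponds to $\Omega_{DE}\approx0.59$ in a radiation era.

For the cutoff (\ref{newL}), $F$ has a triple zero at $q=1$, and the same approximation gives $\Omega_{DE}=0$. We therefore go beyond it and keep the trace $\Sigma\equiv1-3w_f$, which is temporarily enhanced by electron-positron annihilation. Equation (\ref{master}) reads $\sigma'=2u-\Sigma$.

Suppose that $\Sigma\leq\Sigma_*<1$ on a past interval $[x_1,x_1+N]$, and that $u(x_1)>\Sigma_*$. Then $u$ keeps growing on this interval, so that $\sigma'>u$ throughout it. From (\ref{Fnew}) we have $u^3\geq b(4-b)\Omega_{DE}/(24\alpha)$, and in the past $0<\Omega_{DE}\leq\Omega_{DE0}$ (see the Appendix). Therefore
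\begin{equation}
N<\int_0^{\Omega_{DE0}}\!\!\frac{d\Omega_{DE}}{(1-\Omega_{DE})\,u}\leq N_0,
\end{equation}
with
\begin{equation}
N_0\equiv\frac{3\,\Omega_{DE0}^{2/3}}{2(1-\Omega_{DE0})}\left[\frac{24\alpha}{b(4-b)}\right]^{1/3}.
\end{equation}
Consequently, if $N\geq N_0$ we must have $u(x_1)\leq\Sigma_*$, and (\ref{Fnew}) gives
\begin{equation}\label{BBNbound}
\Omega_{DE}(x_1)\leq\frac{9\alpha}{\gamma}\,\frac{\Sigma_*^3}{1-\Sigma_*}.
\end{equation}

Between $10$~MeV and $0.1$~keV, the largest value of $\Sigma$ is about $0.1$, reached at electron-positron annihilation \cite{Erickcek}. We take $\Sigma_*=0.15$. Every instant of BBN, $10~{\rm MeV}>T>10$~keV, is then followed by at least $\ln100\approx4.6$ e-folds with $\Sigma\leq\Sigma_*$.

In the crossing region (\ref{region}) we have $1<b<3$ and $\Delta<0.63$, so that $\alpha<0.091$ and $\alpha/\gamma<0.061$. For $\Omega_{DE0}\leq0.7$ this gives $N_0<3.6$. Thus (\ref{BBNbound}) applies throughout BBN and yields
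\begin{equation}
\Omega_{DE}<2.2\times10^{-3}.
\end{equation}
Hence \emph{the whole region (\ref{region}) satisfies the BBN bound (\ref{tol})}. For the example of the previous section, (\ref{BBNbound}) gives $\Omega_{DE}<6\times10^{-4}$.

\section{Conclusions}
\label{Conclusions}

We studied holographic dark energy with an Infrared cutoff that is algebraic in the curvature and contains no new scale. Every such model amounts to a relation $\Omega_{DE}=F(q)$, and it admits a complete thermal history if and only if $F$ satisfies (\ref{criterion}). The cutoff linear in $R$ and $\sqrt{|G|}$ fails this condition, because $G$ changes sign exactly at the onset of acceleration, where $\sqrt{|G|}$ has a cusp. Neither radiation, nor spatial curvature, nor the interaction considered here removes the obstruction.

The idea of combining the two invariants can nevertheless be realized. The cutoff $L^{-2}=\alpha R^3/(R^2-\gamma G)$ provably gives the sequence of radiation, matter and dark energy eras, and for dust it is solvable in closed form for any spatial curvature. In the explicit region (\ref{region}) it produces a phantom-to-quintessence crossing and satisfies BBN. Its matter-era dark energy fraction can be at the level of a few percent, and it can be made arbitrarily small in the wider class (\ref{hclass}). None of this requires higher derivatives, a modified entropy or a new scale.

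Our results are limited to the background, and the cutoff (\ref{newL}) is a phenomenological choice that we have not derived from an action. We have not performed a likelihood analysis, so the similarity to the DESI behavior is qualitative. Such an analysis should test both the early fraction (\ref{Ome}) and the inequality (\ref{test}), whose violation would exclude the entire class in the absence of interaction. Finally, the cutoff alone does not specify the dark energy perturbations, and instabilities are known to arise in the fluid description of the Ricci limit \cite{delCampo}. The construction of a stable perturbation sector remains open.

\appendix*

\section{Global solution with radiation}

In this Appendix we prove statements (i)--(iii) of Section \ref{evolution}. Let $F^{-1}$ be the inverse of $F$ on $[q_\infty,1]$. We define $U(\sigma)=1-F^{-1}(1-e^{-\sigma})$ for $\sigma\geq0$, and $U=0$ for $\sigma<0$. This function is continuous, bounded and non-decreasing, and it is strictly increasing for $\sigma\geq0$. As long as $q\in(q_\infty,1)$, any regular solution obeys
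\begin{equation}\label{ode}
\sigma'=2U(\sigma)-\Sigma(x),\qquad\sigma(0)=\sigma_0,
\end{equation}
where $0<\Sigma\leq1$ and $U(\sigma_0)=1-q_0>1$.

\emph{Existence and range.} The right-hand side of (\ref{ode}) is continuous and bounded, so by Peano's theorem a solution exists for all real $x$. Whenever $U(\sigma)\geq1$ we have $\sigma'\geq1$. Hence $\sigma\to\infty$ as $x\to\infty$, we have $\sigma<\sigma_0$ for $x<0$, and the value $U=1$, i.e.\ $q=0$, is attained at most once. Whenever $\sigma\leq0$ we have $\sigma'<0$, so a solution that is non-positive at some $x$ stays so afterwards. This is incompatible with $\sigma\to\infty$. Therefore $\sigma>0$ everywhere, and $1-U(\sigma)$ never leaves $(q_\infty,1)$.

\emph{Uniqueness.} If $\sigma_1$ and $\sigma_2$ both solve (\ref{ode}), then
\begin{equation}
\left[(\sigma_1-\sigma_2)^2\right]'=4(\sigma_1-\sigma_2)\left[U(\sigma_1)-U(\sigma_2)\right]\geq0,
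\end{equation}
so they coincide for $x\leq0$. For $x\geq0$ we have $\sigma'\geq1$, and the inverse function obeys $dx/d\sigma=[2U(\sigma)-\Sigma(x)]^{-1}$. The right-hand side is continuous in $\sigma$ and locally Lipschitz in $x$, which gives uniqueness there too.

\emph{The metric.} We set $A=\kappa^2\rho_fe^\sigma/3$, which is positive and continuously differentiable. Equations (\ref{cons}) and (\ref{ode}) give $(a^2A)'=2(U-1)a^2A$, so $a^2A$ is smallest at the transition. Under our assumption for $k=+1$, the function $H=\sqrt{A-k/a^2}$ is therefore positive and continuously differentiable for every $k$, and it defines $a(t)$ with continuous $\ddot a$. By (\ref{Aprime}) this metric has $q=1-U(\sigma)$, so (\ref{OmF}) holds and the solution is regular.

\emph{The early limit.} Given $\epsilon>0$, we choose $X<0$ such that $\Sigma\leq\epsilon$ for $x\leq X$. If $U(\sigma(x_1))>\epsilon$ at some $x_1<X$, then $\sigma$ keeps increasing and $\sigma'>\epsilon$ on $[x_1,X]$. Since $0<\sigma<\sigma_0$ there, we find $X-x_1<\sigma_0/\epsilon$. Hence $U\leq\epsilon$ for all $x\leq X-\sigma_0/\epsilon$. Thus $q\to1$ and $\Omega_{DE}\to0$ as $a\to0$, and the transition does occur. This completes the proof of (i).

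\emph{Monotonicity.} For dust and radiation, $\Sigma=\rho_m/(\rho_m+\rho_r)$ is strictly increasing. Suppose that $\sigma'(x_1)<0$. Then the right-hand side of (\ref{ode}) is negative for all $x\geq x_1$ and $\sigma\leq\sigma(x_1)$, so $\sigma$ can never exceed $\sigma(x_1)$. This contradicts $\sigma\to\infty$, and hence $\sigma'\geq0$. Moreover, $\sigma$ cannot be constant on an interval, since by (\ref{ode}) $\Sigma$ would then be constant. This proves (ii). By (\ref{master}), $\sigma'\geq0$ means $q\leq q_f$, which is the lower bound in (\ref{sandwich}).

\emph{Comparison with dust.} Let $\sigma_d$ solve (\ref{ode}) with $\Sigma\equiv1$, and let $\delta=\sigma_d-\sigma$. Then $\delta(0)=0$ and
\begin{equation}
\delta'=2\left[U(\sigma_d)-U(\sigma)\right]-3w_f .
\end{equation}
Wherever $\delta<0$ we have $\delta'\leq0$, so a negative value at some $x<0$ would imply $\delta(0)<0$. Hence $\delta\geq0$ for $x\leq0$, which is the upper bound in (\ref{sandwich}). It follows that $\delta'\geq-3w_f$ for $x\leq0$. Integrating and using (\ref{cons}), we obtain
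\begin{equation}
0\leq\delta(x)\leq\int_x^0 3w_f\,d\tilde x=\ln\frac{\rho_f}{\rho_{f0}(1+z)^3}.
\end{equation}
Finally, $A/A^{\rm dust}=e^{-\delta}\rho_f/[\rho_{f0}(1+z)^3]$, and for dust and radiation $\rho_f/[\rho_{f0}(1+z)^3]=1+\Omega_{r0}z/(\Omega_{m0}+\Omega_{r0})$. This gives (\ref{error}) and completes the proof of (iii).

\end{document}
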